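\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand\D{\mathbb{D}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\R{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\h{\mathcal{H}}
\newcommand\K{\mathcal{K}}
\newcommand\M{\mathcal{M}}
\newcommand\Hp{\mathrm{H}}
\newcommand\eps{\varepsilon}
\newcommand\al{\alpha}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\half{\tfrac12}
\newcommand\cb{\mathrm{cb}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\tn[1]{|\!|\!| #1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ntr}{ntr}
\DeclareMathOperator{\ndeg}{ndeg}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
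\newtheorem{thm}[equation]{Theorem}
\newtheorem{fact}[equation]{Fact}
\newtheorem{problem}[equation]{Problem}

\begin{document}

\title[Scalar and complete Crouzeix constants]{On the Scalar and Complete Crouzeix Constants of a Convex Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded convex domain $\Om\subseteq\C$, let $C_m(\Om)$ be the least constant such that
\[
\|G(T)\|\le C_m(\Om)\sup_{z\in\Om}\|G(z)\|
\]
for every $m\times m$ matrix polynomial $G$ and every operator $T$ with numerical range in $\Om$. By the recent solutions of Crouzeix's conjectures, the scalar constant $C(\Om)=C_1(\Om)$ and the complete constant $C_\cb(\Om)=\sup_mC_m(\Om)$ have the same supremum over all domains, namely $2$. We prove that they need not agree on a given domain. More strongly, for every $m\ge1$ there is a strictly convex domain, the image of the disc under a polynomial, for which
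\[
C_m(\Om)<C_{m+1}(\Om).
\]
Thus no fixed matrix size determines the complete constant.

The proof rests on an asymptotic formula for all the constants $C_m$ on a family of nearly circular domains. The deficit $2-C_m$ is governed by an extremal problem for matrix inner functions with prescribed critical points, and we show that this problem distinguishes any two consecutive matrix sizes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin by fixing notation and reviewing what is known about the constants in Crouzeix's inequality. We then state our results.

We write $\D$ for the open unit disc, $\T$ for the unit circle, $M_m$ for the $m\times m$ complex matrices and $W(T)$ for the numerical range of a Hilbert space operator $T$. Let $\Om$ be a bounded convex domain. If $G=[g_{ij}]:\Om\to M_m$ is holomorphic and $\overline{W(T)}\subseteq\Om$, then $G(T)$ denotes the operator $[g_{ij}(T)]$. The \emph{B.~and F.~Delyon norm} of $G$ is
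\[
\|G\|_{\mathrm{bfd}}=\sup\{\|G(T)\|:\overline{W(T)}\subseteq\Om\},
\]
and our subject is the sequence of constants
\[
C_m(\Om)=\sup\{\|G\|_{\mathrm{bfd}}: G:\Om\to M_m\text{ is holomorphic and }\|G\|_\infty\le1\}.
\]
The sequence is nondecreasing. Its first term $C(\Om)$ and its supremum $C_\cb(\Om)$ are the \emph{scalar} and \emph{complete Crouzeix constants} of $\Om$, studied by Badea, Crouzeix and Delyon \cite{BCD}. It is enough to let $T$ range over matrices. Indeed, we may take $G$ to be a polynomial, of degree $n$ say, and then $G(T)(x_1,\dots,x_m)$ is unchanged if $T$ is compressed to the span of the vectors $T^jx_i$, $0\le j\le n$.

\begin{center}{\sc 1.1. Crouzeix's inequality}\end{center}

B.~and F.~Delyon \cite{DD} proved that $C(\Om)$ is finite, and Crouzeix and Palencia \cite{CP} obtained the bound $1+\sqrt2$. When $\Om$ is an ellipse, Agler, Lykova and Young \cite{ALY} identified the norm $\|\cdot\|_{\mathrm{bfd}}$ of a scalar function with the least norm of its extensions from a slice of the symmetrized bidisc, so that $C(\Om)$ is the best constant in an extension problem. Crouzeix's conjecture \cite{Cr04} that $C(\Om)\le2$ was proved in 2026 by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}. Its complete form followed in the preprints \cite{OAI1,OAI2}.

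\begin{thm}{\bf (The complete Crouzeix inequality)}\label{crouzeix}
For every bounded convex domain $\Om$, $C_\cb(\Om)\le2$.
\end{thm}

Since $C(\D)=2$, the two universal constants $\sup_\Om C(\Om)$ and $\sup_\Om C_\cb(\Om)$ coincide. This contrasts with the theory of a single operator, whose polynomial bound and complete bound on the disc may differ \cite{Pisier}, even for $3\times3$ matrices \cite{CGH}. Crouzeix \cite[Section 1]{Cr16} asked whether the universal constants agree and, if they do, what accounts for the contrast. The natural explanation would be an affirmative answer to the following question.

\begin{problem}\label{prob}
Is $C(\Om)=C_\cb(\Om)$ for every convex domain $\Om$?
\end{problem}

The known values support it. The two constants, defined for unbounded domains by means of rational functions, equal $1$ for a half-plane and $2$ for a disc \cite{BCD}. Putinar and Tsikalas \cite{PT} have recently shown that they equal $2$ for a strip and $\sqrt2$ for a quarter-plane. Examples involving one operator do not bear on Problem \ref{prob}, because a negative answer requires an upper bound for $C(\Om)$ that holds for matrices of every order.

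\begin{center}{\sc 1.2. Every matrix size counts}\end{center}

Our main result, proved in Section \ref{proofs}, answers Problem \ref{prob} in the negative, and does so at every matrix level.

\begin{thm}\label{main}
For every $m\ge1$ there is a polynomial $\psi$, which maps $\D$ conformally onto a strictly convex domain $\Om$, such that
\[
C_m(\Om)<C_{m+1}(\Om).
\]
Moreover, $\psi$ can be taken arbitrarily close to the identity map in $C^2(\overline\D)$.
\end{thm}

By Paulsen's theorem \cite{Paulsen}, $C_\cb(\Om)$ is the optimal bound for the condition number of a similarity that makes $\psi^{-1}(T)$ a contraction. The case $m=1$ therefore separates the best inequality of von Neumann type from the best similarity theorem.

\begin{cor}\label{sim}
There are a bounded convex domain $\Om=\psi(\D)$ and a constant $K$ with the following properties.
\begin{enumerate}
\item[(i)] $\|p(T)\|\le K\sup_\Om|p|$ for every scalar polynomial $p$ and every operator $T$ with $W(T)\subseteq\overline\Om$.
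\item[(ii)] There is a matrix $A$ with $W(A)\subseteq\Om$ such that $\|S\|\,\|S^{-1}\|>K$ whenever $S\psi^{-1}(A)S^{-1}$ is a contraction.
\end{enumerate}
\end{cor}

\begin{center}{\sc 1.3. An extremal problem for inner functions}\end{center}

An integral sign without a domain denotes integration over $\T$ against normalized arc length. A \emph{Blaschke--Potapov product of size $r$} is a rational $M_r$-valued function $F$ that is analytic on $\overline\D$ and unitary on $\T$. Its \emph{degree} is the number of zeros of $\det F$ in $\D$. On $\T$ we put
\[
L_F=zF'F^*,
\]
which is positive semidefinite and satisfies $\int\tr L_F=\deg F$. The Appendix lists the standard facts about these functions that we use.

\begin{defin}\label{defE}
For a finite Blaschke product $\beta$ and a positive continuous function $\om$ on $\T$, let
\[
E_m(\beta,\om)=\inf\ \frac1r\int\om\tr L_F .
\]
The infimum is over all $r\le m$ and all Blaschke--Potapov products $F$ of size $r$ such that $F(0)=0$ and $F'/\beta$ is analytic on $\D$.
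\end{defin}

The function $z\beta^2$ is admissible, so $E_m(\beta,\om)$ is finite. Scalar Blaschke products with prescribed critical points go back to Heins \cite{Heins}. In Sections \ref{averages} and \ref{detects} we prove that the weighted problem detects the size of the matrices.

\begin{thm}\label{gap}
For every $m\ge1$ there are a finite Blaschke product $\beta$ and a positive trigonometric polynomial $\om$ such that $E_{m+1}(\beta,\om)<E_m(\beta,\om)$.
\end{thm}

\begin{center}{\sc 1.4. The constants of a corrugated disc}\end{center}

Fix a finite Blaschke product $\beta$ and a positive trigonometric polynomial $\om$, of degree $n_0$. Let $\Delta$ be a polynomial with $\re\Delta=\om$ on $\T$. For a large integer $N$, let $\beta_N$ be the Taylor polynomial of $\beta$ of order $\lfloor N/4\rfloor$, and put
\begin{equation}\label{defH}
\al=N^{-5/4},\qquad\eps=N^{-9/4},\qquad H=\al z^2\beta_N+\eps(\Delta+z^N\om).
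\end{equation}
Then $\psi=z(1+H)$ is a polynomial, and we call $\Om_N=\psi(\D)$ a \emph{corrugated disc}. Sections \ref{corrugated}--\ref{proofs} establish the following formula.

\begin{thm}\label{asym}
For large $N$ the domain $\Om_N$ is strictly convex and, for each $m\ge1$,
\[
C_m(\Om_N)=2-2E_m(\beta,\om)\,N^{-9/4}+o(N^{-9/4})\quad\text{as }N\to\infty .
\]
\end{thm}

The idea is that on the disc every Blaschke--Potapov product $F$ with $F(0)=0$ is extremal, and the perturbation $H$ selects among these functions. The term $\al z^2\beta_N$ forces $F'$ to be divisible by $\beta$. The corrugation $\eps z^N\om$ then imposes a cost $\int\om\tr L_F$, and also rules out extremal functions of very high frequency.

\begin{center}{\sc 1.5. Sources of the method}\end{center}

The positivity of the double-layer potential is due to B.~and F.~Delyon \cite{DD}, and formula \eqref{basic} below is a version of the identity used in \cite{CP}. The scalar case of the orthogonality in Lemma \ref{first} is in \cite{CGL}. Testing the potential on the singular vectors of $F(T)$ is central to \cite{LS} and \cite{OAI1}. The model in Section \ref{lower} is an instance of Ando's parametrization \cite{Ando}, and extremal matrices for the disc are discussed in \cite[Section 10]{Cr16}. Section \ref{averages} uses the familiar fact that projections can sum to a non-integer multiple of the identity; see \cite{KRS}. We do not use Theorem \ref{crouzeix}.

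The domains in Theorem \ref{main} are not given explicitly, and the gaps we obtain are small. We do not know whether a single domain can satisfy $C_m(\Om)<C_\cb(\Om)$ for all $m$.

\section{Averages of Blaschke--Potapov products}\label{averages}

Fix $m\ge1$ and let $c=(m+2)/(m+1)$. For an $M_r$-valued function $G$ write $\ntr G=r^{-1}\tr G$ and $\ndeg G=r^{-1}\deg G$, with $\deg G=\infty$ if $G$ is not a Blaschke--Potapov product. The trace norm is denoted by $\|\cdot\|_1$.

Let $\mathcal S$ be the disjoint union, over $r\le m$, of the closed unit balls of $\Hp^\infty(\D,M_r)$, with the topology of locally uniform convergence. It is compact and metrizable, and $\ndeg$ is lower semicontinuous on it by Fact \ref{factor}.

\begin{lem}\label{nomix}
There is a Blaschke--Potapov product $\Theta$ of size $m+1$, with $\Theta(1)=1$ and $\ndeg\Theta=c$, such that no random element $G$ of $\mathcal S$ satisfies
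\begin{equation}\label{mix}
\EE\ntr G=\ntr\Theta\ \text{ on }\D\quad\text{and}\quad\EE\ndeg G\le c .
\end{equation}
\end{lem}

\begin{proof}
We transfer the problem to the upper half-plane, sending $1$ to $\infty$. By Fact \ref{factor}, a Blaschke--Potapov product of degree $n$ with $G(\infty)=1$ has the form
\begin{equation}\label{prod}
G(z)=\prod_{k=1}^n\Big(1-\frac{2iy_k}{z-\bar z_k}Q_k\Big),\qquad y_k=\im z_k>0,
\end{equation}
where the $Q_k$ are orthogonal projections of rank one. Put $S=\sum_ky_kQ_k$, so that $G(z)=1-2iS/z+O(z^{-2})$ at infinity. For real $t$, unitarity gives $2(1-\re G(t))=(1-G(t))^*(1-G(t))$. Hence
\begin{equation}\label{second}
0\le t^2(1-\re G(t))\to2S^2\quad\text{as }t\to+\infty .
\end{equation}
The factors in \eqref{prod} are contractions, so telescoping gives
\begin{equation}\label{firstm}
t\,\|1-G(it)\|_1\le2\tr S\quad\text{for }t>0 .
\end{equation}

Let $P_1,\dots,P_{m+2}$ be the projections of $\C^{m+1}$ onto the lines through the vertices of a regular simplex centred at the origin of $\R^{m+1}$. Then $\sum_jP_j=c\cdot1$. For large $R>0$ put $a_j=jR+i$ and
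\[
\Theta(z)=\prod_{j=1}^{m+2}\Big(1-\frac{2i}{z-\bar a_j}P_j\Big),\qquad\theta=\ntr\Theta .
\]
The matrix $S$ associated with $\Theta$ is $c\cdot1$. Also $2i\Theta'(a_j)=P_j+O(R^{-1})$, so that
\begin{equation}\label{thetader}
2\sum_j|\theta'(a_j)|=c+O(R^{-1}).
\end{equation}
Here and below the implied constants depend only on $m$.

Suppose that \eqref{mix} holds. Then $G$ is almost surely a Blaschke--Potapov product, and by bounded convergence $\EE\ntr G=\theta$ on $\R\cup\{\infty\}$ as well. As $\theta(\infty)=1$, we have $G(\infty)=1$ almost surely. Fatou's lemma and \eqref{second} give $\EE\ntr S^2\le c^2$. Since $t(1-\theta(it))\to2c$, the inequality \eqref{firstm} gives $\EE\ntr S\ge c$. Therefore $\EE\ntr(S-c)^2\le0$, and $S=c\cdot1$ almost surely. If $G$ has size $r\le m$, it follows that
\[
\sum_ky_k=cr=r+\frac r{m+1},
\]
which is not an integer and is less than $m+1$. By the Cauchy--Schwarz inequality,
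\[
\sum_{k=1}^n\Big(\frac{1-y_k}{1+y_k}\Big)^2\ge\frac{(n-cr)^2}{(m+2)^2n}\ge\gamma_0,
\]
where $\gamma_0>0$ depends only on $m$.

For each $k$, all but at most one of the points $a_j$ satisfy $|a_j-\bar z_k|\ge R/2$, and all of them satisfy $|a_j-\bar z_k|\ge1+y_k$. Differentiating \eqref{prod}, we obtain
\[
2\sum_j|\tr G'(a_j)|\le\sum_{j,k}\frac{4y_k}{|a_j-\bar z_k|^2}\le\sum_k\frac{4y_k}{(1+y_k)^2}+O(R^{-2})\le n-\gamma_0+O(R^{-2}).
\]
On dividing by $r$ and taking expectations we find that $2\sum_j|\theta'(a_j)|\le c-\gamma_0/m+O(R^{-2})$. For large $R$ this contradicts \eqref{thetader}.
\end{proof}

\begin{prop}\label{separate}
Let $\Theta$ be as in Lemma \ref{nomix}. There are a polynomial $p$ and a number $\gamma>0$ such that, with $\Lambda(G)=\int\bar pG$ and $x_0=c-\re\ntr\Lambda(\Theta)$,
\[
\frac{\deg G-\|\Lambda(G)\|_1}r\ge x_0+\gamma
\]
for every Blaschke--Potapov product $G$ of size $r\le m$.
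\end{prop}

\begin{proof}
Consider the set of pairs $(f,s)\in\mathrm{Hol}(\D)\times\R$ such that $f=\EE\ntr G$ and $s\ge\EE\ndeg G$ for some probability measure on $\mathcal S$. This set is convex. It is closed, because these measures form a weak-star compact set and $\ndeg$ is lower semicontinuous. It omits $(\ntr\Theta,c)$ by Lemma \ref{nomix}.

By the Hahn--Banach theorem there are $t\in\R$, $\gamma>0$ and a continuous linear functional $\Lambda$ on $\mathrm{Hol}(\D)$ such that
\[
ts-\re\Lambda(f)\ge tc-\re\Lambda(\ntr\Theta)+\gamma
\]
on the set. As $s$ is unbounded above, $t\ge0$. As $s\ge0$, we may increase $t$ slightly at the cost of reducing $\gamma$, and so we may normalize to $t=1$.

The functional has the form $\Lambda(f)=\sum\bar p_n\hat f(n)$ with $\sum|p_n|<\infty$. Truncating the series changes it by a uniformly small amount on the unit ball of $\Hp^\infty$, so we may assume that $p=\sum p_nz^n$ is a polynomial. Now apply the inequality to the point mass at $UG$, and maximize $\re\tr U\Lambda(G)$ over constant unitaries $U$.
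\end{proof}

\section{The extremal problem detects matrix size}\label{detects}

We shall realize the functional of Proposition \ref{separate} by means of one critical point of high multiplicity. Recall that, for a strict contraction $W\in M_r$, the map
\[
\mathfrak m_W(Z)=(1-WW^*)^{-1/2}(Z-W)(1-W^*Z)^{-1}(1-W^*W)^{1/2}
\]
is an automorphism of the unit ball of $M_r$. It preserves the unitary matrices, its inverse is $\mathfrak m_{-W}$, and it sends $W$ to $0$ and $0$ to $-W$.

\begin{proof}[Proof of Theorem \ref{gap}]
We have $\|\Lambda(G)\|_1\le r\|p\|_\infty$. Hence we may choose $M>2\|p\|_\infty$ so large that, with $s=\|p\|_\infty/M$,
\begin{equation}\label{room}
\frac{(1-s)\deg G-\|\Lambda(G)\|_1}r\ge x_0+\frac\gamma2
\end{equation}
for all Blaschke--Potapov products of size $r\le m$. For an integer $k>M$ let
\[
b=(M/k)^{1/k},\qquad w_k=1-M^{-1}\re(z^kp)\ \text{ on }\T .
\]
Then $w_k\ge1-s$ and $\int w_k=1$, and $b\to1$ as $k\to\infty$.

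Let $\mathcal F_r$ be the set of Blaschke--Potapov products $F$ of size $r$ such that $F(b)=0$ and $F'/z^{k-1}$ is analytic. Its elements are precisely the functions
\[
F=\mathfrak m_W\circ(z^kG),\qquad W=b^kG(b),
\]
where $G$ is a Blaschke--Potapov product of size $r$. Indeed, such a function belongs to $\mathcal F_r$. Conversely, if $F\in\mathcal F_r$, then $W=-F(0)$ is a strict contraction by the Schwarz lemma, and $\mathfrak m_{-W}\circ F$ vanishes to order $k$ at $0$ and equals $W$ at $b$.

Put $g=\det(1-z^kW^*G)$. On $\T$ we have $\det F=\det(z^kG)\,\bar g/g$. Write $\dot w_k$ for the derivative of $w_k$ with respect to arc length. By Fact \ref{factor} and an integration by parts,
\[
\int w_k\tr L_F=kr+\int w_k\tr L_G+2\int\dot w_k\im\log g .
\]
Uniformly in $G$ and in $r\le m+1$,
\[
\dot w_k=\frac kM\im(z^kp)+O(1),\qquad\log g=-\frac Mkz^k\tr\big(G(b)^*G\big)+O(k^{-2}).
\]
If $u$ and $v$ are analytic and vanish at $0$, then $2\int\im u\im v=\re\int\bar uv$. Consequently
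\[
\frac1r\int w_k\tr L_F=k+\frac1r\Big(\int w_k\tr L_G-\re\tr G(b)^*\Lambda(G)\Big)+O(k^{-1}).
\]
For $r\le m$ the right hand side is at least $k+x_0+\gamma/2+O(k^{-1})$, by \eqref{room}. For $G=\Theta$ it is $k+x_0+o(1)$, by the Riemann--Lebesgue lemma and the fact that $\Theta(b)\to1$. Fix $k$ so large that the second quantity is smaller than the first.

Let $\varphi$ be an automorphism of $\D$ with $\varphi(0)=b$, and let $\beta=\varphi^{k-1}$. The map $F\mapsto F\circ\varphi$ carries $\mathcal F_r$ onto the class of functions of size $r$ in Definition \ref{defE}, and
\[
\int(w_k\circ\varphi)\tr L_{F\circ\varphi}=\int w_k\tr L_F .
\]
Thus $E_{m+1}(\beta,w_k\circ\varphi)<E_m(\beta,w_k\circ\varphi)$. The inequality persists if we replace $w_k\circ\varphi$ by a trigonometric polynomial $\om$ whose ratio to it is uniformly close to $1$.
\end{proof}

\section{The double-layer potential of a corrugated disc}\label{corrugated}

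From now on $\beta$ and $\om$ are fixed, $N$ is large, and we use the notation \eqref{defH} together with
\[
\ell=\log N,\qquad\tau=\sqrt\eps=N^{-9/8}.
\]
We shall use without comment the relations
\[
\al=N\eps,\qquad\al\ell=o(\tau),\qquad\tau\ell^2=o(N^{-1}),\qquad\al\tau\ell^2=o(\eps).
\]
A matrix function is called \emph{analytic} if it is holomorphic near $\overline\D$. Its Taylor coefficients are written $G_n$, and $\|G\|$ is its supremum norm on $\T$. We denote by $P_+$ the Riesz projection onto the frequencies $n\ge0$. The Dirichlet kernel shows that $\|P_+u\|=O(\ell\|u\|)$ whenever $\hat u(n)=0$ for all $n>2N$.

The coefficients of $\beta$ decay exponentially. Hence $\sum(n+1)|H_n|=O(\al)$, $\|\psi'-1\|=O(\al)$ and $\|\psi''\|=O(N^{-1/4})$. Thus $\psi\to z$ in $C^2(\overline\D)$ and $\re(1+z\psi''/\psi')>0$ on $\overline\D$, so that $\psi$ is univalent and $\Om_N$ is strictly convex.

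Define
\[
Q(w,z)=\frac{\psi(w)-\psi(z)}{w-z}-1=\sum_{l,j\ge0}H_{l+j}w^lz^j,\qquad\nu=\frac{w\,\partial_wQ}{1+Q}.
\]
On the closed bidisc $|Q|=O(\al)$. So $\nu$ is holomorphic there, $\nu(0,z)=0$, and
\begin{equation}\label{split}
\frac{w\psi'(w)}{\psi(w)-\psi(z)}=\frac w{w-z}+\nu(w,z).
\end{equation}
For analytic $G$ put
\[
(\K G)(z)=\int G(w)^*\nu(w,z),\qquad\K_0G=P_+\big(H\,(zG')^*\big),
\]
the integral being taken in $w$. Note that $\K_0G$ is a polynomial of degree at most $2N$.

\begin{lem}\label{Kbounds}
$\|\K G\|=O(\al\ell\|G\|)$ and $\|\K G-\K_0G\|=O(\al^2\ell\|G\|)$.
\end{lem}

\begin{proof}
The polynomial $\sum_{l\le n}lw^l$ is a sum of $n$ shifted Dirichlet kernels, so its $L^1$ norm is $O(n\log(n+1))$. Hence $\int|w\,\partial_wQ(w,z)|=O(\al\ell)$ for $z\in\T$. It remains to observe that $(\K_0G)(z)=\int G(w)^*w\,\partial_wQ(w,z)$ and that $|Q|=O(\al)$.
\end{proof}

Let $A$ act on a finite-dimensional Hilbert space $\h$, suppose that $W(A)\subseteq\Om_N$, and put $B=\psi^{-1}(A)$. The vector $w\psi'(w)$ is an outward normal to $\Om_N$ at $\psi(w)$, and the inverse of an accretive matrix is accretive. Therefore
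\[
\mu(w)=2\re\big(w\psi'(w)(\psi(w)-A)^{-1}\big)\ge0\quad\text{for }w\in\T .
\]
For continuous functions $\xi,\zeta:\T\to\h\otimes\C^m$ define
\[
[\xi,\zeta]=\int\ip{(\mu\otimes1)\xi}{\zeta},\qquad\tn\xi=[\xi,\xi]^{1/2}.
\]
Vectors are regarded as constant functions. Operators on $\h$ act on the first tensor factor and $M_m$-valued functions $u$ act pointwise on the second. The two actions commute, and so
\[
[u\xi,\zeta]=[\xi,u^*\zeta],\qquad\tn{u\xi}\le\|u\|\,\tn\xi,\qquad[u\xi,\xi]\ge0\ \text{ if }u\ge0 .
\]

\begin{lem}\label{form}
For analytic $G$ and vectors $v,v'\in\h\otimes\C^m$,
\begin{equation}\label{basic}
[Gv,v']=\ip{G(B)v}{v'}+\ip{G(0)v}{v'}+\ip v{(\K G)(B)v'} .
\end{equation}
Moreover $\tn v^2=2\|v\|^2$ and, for large $N$, $\|G(B)\|\le4\|G\|$. In particular the last term in \eqref{basic} is $O(\al\ell\|G\|\|v\|\|v'\|)$.
\end{lem}

\begin{proof}
By \eqref{split},
\[
\mu(w)=(1-\bar wB)^{-1}+(1-wB^*)^{-1}+\nu(w,B)+\nu(w,B)^*.
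\]
The integrals of the four terms against $G(w)$ are $G(B)$, $G(0)$, $0$ and $(\K G)(B)^*$. This proves \eqref{basic}, and the case $G=1$ gives $\tn v^2=2\|v\|^2$. If $\kappa$ is the norm of the map $G\mapsto G(B)$, which is finite, then \eqref{basic} and Lemma \ref{Kbounds} give $\kappa\le3+O(\al\ell)\kappa$.
\end{proof}

\section{Matrices with numerical range in a corrugated disc}\label{lower}

This section contains the lower bound in Theorem \ref{asym}.

\begin{prop}\label{lowerprop}
Let $F$ be a Blaschke--Potapov product of size $r$ such that $F(0)=0$ and $F'/\beta$ is analytic. Then
\[
C_r(\Om_N)\ge2-\frac{2\eps}r\int\om\tr L_F+O(\al^2),
\]
where the implied constant may depend on $F$.
\end{prop}

We first describe a matrix for which $F$ is extremal on the disc. In $\Hp^2=\Hp^2(\C^r)$ let
\[
\M_0=\Hp^2\ominus F\Hp^2,\qquad\M=\Hp^2\ominus zF\Hp^2=\M_0\oplus F\C^r .
\]
These are finite-dimensional spaces of rational functions. The space $\M_0$ contains the constants, and $\M$ contains $z\C^r$. If $v\in\M$, then $F^*v$ has no Fourier coefficients of positive index.

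Let $T$ be the compression to $\M$ of multiplication by $z$, so that $T(q+F\xi)=zq$ for $q\in\M_0$ and $\xi\in\C^r$. It is annihilated by $z\det F$, so its spectrum lies in $\D$. Give $\M$ the new norm
\[
\|q+F\xi\|_*^2=\|q\|^2-\half\|q(0)\|^2+2\|\xi\|^2 .
\]
In this section adjoints and numerical ranges of operators on $\M$ refer to this norm. For $\si\in\T$ define $V_\si:\C^r\to\M$ by
\[
V_\si a=k_\si a+\half FF(\si)^*a,\qquad k_\si(z)=\frac{1-F(z)F(\si)^*}{1-\bar\si z}.
\]
Since $k_\si$ is the reproducing kernel of $\M_0$, and $k_\si(0)=1$ and $k_\si(\si)=L_F(\si)$, we have
\begin{equation}\label{Vstar}
V_\si^*v=v(\si)-\half v(0),\qquad V_\si^*V_\si=L_F(\si).
\end{equation}

\begin{lem}\label{null}
For $\si\in\T$ the operator $1-\re(\bar\si T)$ is positive semidefinite. Its kernel is the range of $V_\si$, which has dimension $r$.
\end{lem}

\begin{proof}
For $v=q+F\xi$ we have $\ip{Tv}v_*=\ip{zq}{q-q(0)+2F\xi}$, and therefore
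\[
2\|v\|_*^2-2\re\bar\si\ip{Tv}v_*=\|q-q(0)+2F\xi-\bar\si zq\|^2 .
\]
This vanishes exactly when $(1-\bar\si z)q=q(0)-2F\xi$. Evaluation at $\si$ then gives $\xi=\half F(\si)^*q(0)$, so that $v=V_\si q(0)$. Conversely, every $V_\si a$ satisfies the equation, and $V_\si$ is injective since $(V_\si a)(0)=a$.
\end{proof}

Put $h=\re(z^2\beta)$ on $\T$. The hypothesis on $F'$ is used in the next lemma.

\begin{lem}\label{fit}
There is an operator $X$ on $\M$ such that $V_\si^*\re(\bar\si X)V_\si=h(\si)L_F(\si)$ for all $\si\in\T$.
\end{lem}

\begin{proof}
Write the Hermitian function $hL_F$ as $C_0+\re(zU)$, where $C_0$ is a Hermitian constant and $U$ is analytic. Since $L_FF=zF'$, for $a\in\C^r$ and $g\in\Hp^2$ we have
\[
\ip{Ua}{zFg}=2\ip{hL_Fa}{z^2Fg}=2\ip a{z^3hF'g}.
\]
This is zero, because $2z^3hF'=z^5\beta F'+zF'/\beta$ is analytic and vanishes at $0$. So the columns of $U$ lie in $\M$.

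Now $hL_F=\re\big(\bar z(U^*+zC_0)\big)$, and $U^*+zC_0$ is a finite sum of functions $fg^*$ with $f,g\in\M$. The map $v\mapsto v-\half v(0)$ is a bijection of $\M$. Hence, by \eqref{Vstar}, each such $fg^*$ has the form $\si\mapsto V_\si^*YV_\si$ for an operator $Y$ of rank at most one.
\end{proof}

Identify $\M\otimes\C^r$ with the space of matrix functions $U$ whose columns lie in $\M$. For an operator $A$ on $\M$ and a holomorphic $M_r$-valued function $G$, let $G[A]$ be the operator obtained by letting $A$ act on the columns and the values of $G$ act on the right. Thus $G[A]U=\sum_nA^nUG_n$ when the series converges. This is the operator $G^{\mathsf T}(A)$, where $G^{\mathsf T}$ is the transpose of $G$. If $I$ denotes the constant identity matrix, then
\begin{equation}\label{pair}
\|I\|_*^2=r/2,\qquad\|F\|_*^2=2r,\qquad\ip{G[T]I}F_*=2\int\tr F^*G
\end{equation}
for analytic $G$.

\begin{lem}\label{deriv}
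For every operator $X$ on $\M$,
\[
\frac d{dt}\Big|_{t=0}\ip{F[T+tX]I}F_*=2\int\bar\si\tr(V_\si^*XV_\si).
\]
\end{lem}

\begin{proof}
Let $R_\si=(1-\bar\si T)^{-1}$. By Cauchy's formula the derivative is
\[
\int\bar\si\,\ip{(R_\si XR_\si I)F(\si)}F_* .
\]
If $R_\si v=q+F\xi$, then $v=(1-\bar\si z)q+F\xi$, and so $\xi=F(\si)^*v(\si)$. It follows that $\ip{(R_\si U)F(\si)}F_*=2\tr U(\si)$ for every $U$. It is also immediate that $R_\si I=V_\si+\half FF(\si)^*$. Hence the derivative is $2\int\bar\si\tr(XR_\si I)(\si)$, and by \eqref{Vstar}
\[
\tr(XR_\si I)(\si)=\tr V_\si^*XV_\si+\half\tr\big(F(\si)^*V_\si^*(XF)\big)+\half\tr(XR_\si I)(0).
\]
As functions of $\si$, the last two terms have no Fourier coefficients of positive index. They therefore contribute nothing to the integral.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lowerprop}]
Take $X$ from Lemma \ref{fit}. By Lemma \ref{null} and compactness, the nonzero eigenvalues of $1-\re(\bar\si T)$ are bounded below uniformly in $\si$. The compression of $h(\si)-\re(\bar\si X)$ to the kernel of this operator is zero. Completing the square, we find that
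\[
\re\big(\bar\si(T+\al X)\big)\le1+\al h(\si)+O(\al^2)
\]
uniformly in $\si$. On the other hand $\re(\Delta+z^N\om)=\om(1+\re z^N)\ge0$ on $\T$, so that
\[
\re\big(\bar\si\psi(\si)\big)\ge1+\al h(\si)+O(\al^2).
\]
Hence, for a suitable constant $C$, the operator $A=(1-C\al^2)(T+\al X)$ satisfies $\re(\bar\si A)<\re(\bar\si\psi(\si))$ for all $\si\in\T$. As $\Om_N$ is convex, $W(A)\subseteq\Om_N$.

The function $G=F\circ\psi^{-1}$ is bounded by $1$ on $\Om_N$. Uniformly on compact subsets of $\D$,
\[
G=F-(\al z^2\beta+\eps\Delta)zF'+O(\al^2).
\]
By \eqref{pair} and Lemmas \ref{fit} and \ref{deriv},
\[
\re\ip{G[A]I}F_*=2r+2\al\int h\tr L_F-2\int(\al h+\eps\om)\tr L_F+O(\al^2).
\]
The terms in $\al$ cancel. Division by $\|I\|_*\|F\|_*=r$ completes the proof.
\end{proof}

\section{The structure of nearly extremal pairs}\label{structure}

We turn to the upper bound. Fix $m\ge1$ and $c_0>0$. In this section and the next, $N$ runs through an infinite set of integers. For each such $N$ we are given a matrix $A$, of any order, with distinct eigenvalues and with $W(A)\subseteq\Om_N$. We put $B=\psi^{-1}(A)$ and
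\[
\kappa=\max\{\|G(B)\|:G\in\Hp^\infty(\D,M_m),\ \|G\|\le1\},
\]
and we assume that
\begin{equation}\label{standing}
d:=2-\kappa\le c_0\eps .
\end{equation}
By Fact \ref{pick} the maximum is attained at a Blaschke--Potapov product $F$ of size $m$. Choose unit vectors $x,y\in\h\otimes\C^m$ with
\[
F(B)x=\kappa y,\qquad F(B)^*y=\kappa x .
\]
Define positive semidefinite matrices $\rho,\rho'$ of trace $1$ by $\ip{Cx}x=\tr\rho C$ and $\ip{Cy}y=\tr\rho'C$ for $C\in M_m$. Finally, let
\[
\eta=x-F^*y:\T\to\h\otimes\C^m .
\]
All implied constants, and all rates in $o(\cdot)$, depend only on $m,\beta,\om$ and $c_0$ unless we say otherwise. In particular they do not depend on $\dim\h$ or on $\deg F$.

\begin{lem}\label{first}
We have $\ip{Cx}y=0$ for all $C\in M_m$. Moreover
\[
\tn\eta^2=2d+o(\eps),\qquad d=O(\eps),\qquad\|By\|+\|B^*x\|=O(\tau).
\]
\end{lem}

\begin{proof}
On $\T$ the matrix $CF^*-FC^*$ is skew-adjoint. Hence, for real $t$, the function $F+t(C-FC^*F)$ has norm $1+O(t^2)$. By the maximality of $\kappa$,
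\[
0=\re\ip{(C-FC^*F)(B)x}y=(1-\kappa^2)\re\ip{Cx}y .
\]
This proves the first assertion. Applying Lemma \ref{form} to $(G-G(0))/z$, we see that
\begin{equation}\label{collapse}
\begin{aligned}
G(B)y&=G(0)y+O(\|G\|\|By\|),\\
G(B)^*x&=G(0)^*x+O(\|G\|\|B^*x\|)
\end{aligned}
\end{equation}
for analytic $G$. By \eqref{basic} and the first assertion,
\begin{equation}\label{etanorm}
\tn\eta^2=4-2\re[Fx,y]=2d-2\re\ip x{(\K F)(B)y}=2d+O(\al\ell\|By\|).
\end{equation}
For a vector $v$, formula \eqref{basic} also gives
\begin{align}
[zF\eta,v]&=[zFx,v]-[zy,v]=(\kappa-1)\ip{By}v+O(\al\ell\|v\|),\label{By}\\
[zv,\eta]&=[zv,x]-[zFv,y]=(1-\kappa)\ip v{B^*x}+O(\al\ell\|v\|).\notag
\end{align}
Thus $\|By\|+\|B^*x\|=O(\tn\eta+\al\ell)$. Together with \eqref{etanorm} and \eqref{standing}, this yields $\tn\eta=O(\tau)$, and the remaining assertions follow.
\end{proof}

\begin{lem}\label{moments}
Let $G$ be analytic with $\|G\|\le1$. Then
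\begin{equation}\label{diag}
\begin{gathered}
\ip{G(B)x}x=\tr\rho G(0)+O(\tau),\qquad\ip{G(B)y}y=\tr\rho'G(0)+O(\tau),\\
\ip{G(B)y}x=O(\tau).
\end{gathered}
\end{equation}
If $F^*G$ has no Fourier coefficients of index greater than $2N$, then
\begin{equation}\label{off1}
\ip{G(B)x}y=2\int\tr\rho F^*G+O(\tau\ell).
\end{equation}
If the same is true of $GF^*$, then
\begin{equation}\label{off2}
\ip{G(B)x}y=2\int\tr\rho'GF^*+O(\tau\ell).
\end{equation}
\end{lem}

\begin{proof}
The estimates \eqref{diag} follow from \eqref{collapse} and Lemma \ref{first}. Since $F\eta=Fx-y$,
\[
\ip{G(B)x}y=[Gx,y]+O(\al\ell)=[F^*Gx,x]+O(\tau).
\]
Write $F^*G=g+f^*$, where $g=P_+(F^*G)$ and $f$ is analytic with $f(0)=0$. Both $g$ and $f$ have norm $O(\ell)$. By \eqref{basic} and \eqref{diag}, $[gx,x]=2\tr\rho g(0)+O(\tau\ell)$ and $[fx,x]=O(\tau\ell)$. This proves \eqref{off1}. For \eqref{off2}, argue in the same way from $[Gx,y]=[GF^*y,y]+O(\tau)$.
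\end{proof}

Both \eqref{off1} and \eqref{off2} apply to polynomials of degree at most $2N$. Taking $G=z^nC$, and recalling that $\ip{Cx}y=0$, we obtain
\begin{equation}\label{inter}
F_0\rho=O(\tau\ell),\qquad F_n\rho-\rho'F_n=O(\tau\ell)\quad\text{for }0\le n\le2N .
\end{equation}

The next identity is the key to the upper bound. Put $y'=By$ and $D=z(F'\rho+\rho'F')$. Define a positive linear functional on the continuous $M_m$-valued functions on $\T$ by
\[
s(u)=[u\eta',\eta'],\qquad\eta'=\eta-\bar zF^*y' .
\]

\begin{prop}\label{key}
We have $s(1)=2d+o(\eps)$. If $G$ is analytic and vanishes to second order at $0$, then
\begin{equation}\label{keyid}
s(GF)=\int\overline H\tr(GD)+o(\eps)\|G\| .
\end{equation}
In particular, for such $G$,
\begin{equation}\label{keybound}
\int\overline H\tr(GD)=O(\eps\|G\|).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{By},
\[
s(1)=\tn\eta^2-2\re[zF\eta,y']+2\|y'\|^2=\tn\eta^2+2d\|y'\|^2+O(\al\tau\ell)=2d+o(\eps).
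\]
Now let $\|G\|\le1$, and put $\lambda=\ip{G(B)y}x$ and $\lambda'=\ip{(FG)(B)y'}{y'}$. Both numbers are $O(\tau)$. We have
\begin{equation}\label{four}
s(GF)=[GF\eta,\eta]-[\bar zGy',\eta]-[zFGF\eta,y']+[FGy',y'].
\end{equation}
Each of the last three terms contains $y'$, and $\bar zG$ is analytic and vanishes at $0$. So by \eqref{basic}, with errors $O(\al\tau\ell)$,
\[
[\bar zGy',\eta]=(1-\kappa)\lambda,\qquad[zFGF\eta,y']=(\kappa-1)\lambda',\qquad[FGy',y']=\lambda'.
\]
The first term of \eqref{four} is
\[
[GFx,x]+[FGy,y]-[Gy,x]-[FGFx,y]=-(\kappa-1)^2\lambda+J,
\]
where
\[
J=\ip x{\K(GF)(B)x}+\ip y{\K(FG)(B)y}-\ip y{(\K G)(B)x}-\ip x{\K(FGF)(B)y}.
\]
In \eqref{four} the terms involving $\lambda$ and $\lambda'$ add up to $d\big((\kappa-1)\lambda+\lambda'\big)=o(\eps)$. Thus $s(GF)=J+o(\eps)$.

By Lemma \ref{Kbounds} and \eqref{diag}, the last term of $J$ is $o(\eps)$ and the first two add up to
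\[
\int\overline H\big(\tr\rho\,z(GF)'+\tr\rho'z(FG)'\big)+o(\eps).
\]
In the third term replace $\K$ by $\K_0$, and use the average of \eqref{off1} and \eqref{off2}. Since $F$ is analytic, the projection $P_+$ in the definition of $\K_0$ may be omitted in the resulting integrals. We obtain
\[
\ip y{(\K G)(B)x}=\int\overline H\big(\tr\rho\,zG'F+\tr\rho'FzG'\big)+o(\eps).
\]
Subtraction gives \eqref{keyid}. Finally, $|s(GF)|\le s(1)\|G\|$, which gives \eqref{keybound}.
\end{proof}

\section{The exclusion of high frequencies}\label{high}

We shall show that the Taylor series of $F$, weighted by $\rho$, has uniformly small tails. Note that $\sum_n\|F_n\|^2\le m$, and that $D_n=n(F_n\rho+\rho'F_n)$ has norm at most $2n$. Note also that the part $\al z^2\beta_N+\eps\Delta$ of $H$ has degree at most $N/4+2$.

\begin{lem}\label{middle}
For $1\le n\le N/2$ we have $\|F_n\rho\|+\|\rho'F_n\|=O(1/n)$.
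\end{lem}

\begin{proof}
Let $u$ be the partial sum of order $\lfloor N/10\rfloor$ of the Fourier series of $1/\om$. Then $\om u-1$ is a trigonometric polynomial of degree at most $N/2$ whose norm is exponentially small in $N$. For $C\in M_m$ with $\|C\|\le1$, the polynomial $G=z^{N-n}uC$ has norm $O(1)$ and vanishes to order at least $2N/5$ at $0$. Hence only the term $\eps z^N\om$ of $H$ contributes to \eqref{keybound}, and
\[
O(1)=\int\bar z^n\om u\tr(CD)=\tr(CD_n)+o(1).
\]
Thus $F_n\rho+\rho'F_n=O(1/n)$. Now use \eqref{inter} and the relation $\tau\ell=o(1/N)$.
\end{proof}

The bound \eqref{keybound} gives no information about frequencies beyond the degree of $H$. These require a different test vector.

\begin{prop}\label{tail}
$\displaystyle\sum_{n>N/2}\tr\rho F_n^*F_n=O(N^{-1/8})$.
\end{prop}

\begin{proof}
Let $F^\sharp=\sum_{n>N/2}F_nz^n$ and $\phi=\tr\rho\,(F^\sharp)^*F^\sharp$, a nonnegative function on $\T$. We must estimate $\int\phi$. Put $M=\lfloor N/8\rfloor$. We first claim that
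\begin{equation}\label{gram}
\ip{B^ix}{B^jx}=2\int z^{i-j}\phi+O(N^{-1/2})\quad\text{if }M<j\le3M,\ |i-j|\le n_0 .
\end{equation}

Write $z^jF^*=g_j+f_j^*$, where $g_j=P_+(z^jF^*)$ and $f_j=\sum_{n>j}F_nz^{n-j}$. Both have norm $O(\ell)$, and $g_j(0)=F_j^*$. For a vector $v$ of norm $O(1)$, Lemmas \ref{form} and \ref{first} and the estimate \eqref{collapse} give
\[
\ip{B^jx}v=[z^jF^*y,v]+O(\tau)=2\ip{F_j^*y}v+\ip y{f_j(B)v}+O(\tau\ell).
\]
By Lemma \ref{middle}, $\|F_j^*y\|^2=\tr\rho'F_jF_j^*=O(1/N)$. Take $v=B^ix$. The function $F^*z^if_j=z^{i-j}-z^iF^*g_j^*$ has no Fourier coefficients of index greater than $i$, so \eqref{off1} applies to $z^if_j$. It gives
\[
\ip{B^ix}{B^jx}=2\sum_{n>j}\tr\rho F_{n+i-j}^*F_n+O(N^{-1/2}).
\]
The terms in which both indices exceed $N/2$ sum to $\int z^{i-j}\phi$. In each of the other terms, of which there are at most $N$, one index lies between $M-n_0$ and $N/2$. By Lemma \ref{middle} such a term is $O\big(N^{-1}(\|F_n\|+\|F_{n+i-j}\|)\big)$. The Cauchy--Schwarz inequality now proves \eqref{gram}.

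Let $a_j=1$ for $M<j\le2M$ and $a_j=-1$ for $2M<j\le3M$. Then
\[
\sum_ja_j=0,\qquad\sum_ja_j(N-j)=M^2 .
\]
Define $\zeta=\sum_ja_j\zeta_j$, where $\zeta_j=z^{N-j}B^jx$. We have $[\zeta_j,\zeta_j]=O(1)$. For $i>j$, by \eqref{basic} and \eqref{gram},
\[
[\zeta_j,\zeta_i]=[z^{i-j}B^jx,B^ix]=\|B^ix\|^2+O(\al\ell)=2\int\phi+O(N^{-1/2}).
\]
Since $\sum a_j=0$, it follows that $\tn\zeta^2=O(N^{3/2})$. Therefore
\begin{equation}\label{small}
[\zeta,\eta]=O(\tau N^{3/4}).
\end{equation}

We now calculate $[\zeta,\eta]$. With $l=N-j$, formula \eqref{basic} gives
\[
[\zeta_j,\eta]=(1-\kappa)\ip{B^Nx}x+\ip{B^jx}{(\K z^l)(B)x}-\ip{B^jx}{\K(z^lF)(B)y}.
\]
The first term does not depend on $j$. As $l\ge5N/8$, we have $\K_0z^l=\eps lz^j\om$. By Lemma \ref{Kbounds} and \eqref{gram}, the second term is therefore
\[
2\eps(N-j)\int\om\phi+O(\eps N^{1/2}).
\]
For the third, let $C=\K(z^lF)(0)$, which has norm $O(\al\ell)$. By \eqref{collapse}, \eqref{off1} and Lemma \ref{middle},
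\[
\ip{B^jx}{\K(z^lF)(B)y}=\ip{C^*B^jx}y+o(\eps)=2\tr\rho F_j^*C^*+o(\eps)=O(\eps\ell).
\]
Summing over $j$, we obtain
\[
[\zeta,\eta]=2\eps M^2\int\om\phi+O(\eps N^{3/2}).
\]
Comparison with \eqref{small} gives $\int\om\phi=O(N^{-1/2}+\tau^{-1}N^{-5/4})=O(N^{-1/8})$. Since $\om$ is bounded below, the proposition follows.
\end{proof}

\section{The constants of a corrugated disc}\label{proofs}

\begin{prop}\label{upperprop}
Under the hypothesis \eqref{standing}, $\liminf d/\eps\ge2E_m(\beta,\om)$.
\end{prop}

\begin{proof}
By Lemma \ref{first} the ratio $d/\eps$ is bounded. Pass to a subsequence along which it tends to its lower limit $d_\infty$, the matrices $\rho,\rho'$ tend to $\rho_\infty,\rho'_\infty$, and $F$ tends locally uniformly to a function $\Phi$ with $\|\Phi\|\le1$. By \eqref{inter},
\[
\Phi\rho_\infty=\rho'_\infty\Phi,\qquad\Phi(0)\rho_\infty=0 .
\]
In particular $D_n\to2n\Phi_n\rho_\infty$ for each $n$.

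\emph{Step 1: the limit is built from square inner functions.} We have $\sum_n\tr\rho F_n^*F_n=1$. By Lemma \ref{middle}, the Cauchy--Schwarz inequality and Proposition \ref{tail}, for $n_1\ge1$,
\[
\sum_{n>n_1}\tr\rho F_n^*F_n=O(n_1^{-1/2}+N^{-1/8}).
\]
Hence $\int\tr\rho_\infty\Phi^*\Phi=1$, and so $\Phi$ is isometric on the range of $\rho_\infty$ almost everywhere on $\T$.

Let $t$ be a positive eigenvalue of $\rho_\infty$, of multiplicity $r_t$. Then $\Phi$ maps $\ker(\rho_\infty-t)$ into $\ker(\rho'_\infty-t)$, so the latter space has dimension at least $r_t$. As $\sum tr_t=1=\tr\rho'_\infty$, its dimension is exactly $r_t$. Thus $\Phi$ restricts to a square inner function $\Phi^{(t)}$ of size $r_t\le m$, with $\Phi^{(t)}(0)=0$.

\emph{Step 2: a bound for the derivative.} Fix an $M_m$-valued trigonometric polynomial $u$ with $\|u\|<1$, and let $G=-z^Nu$. On $\T$,
\[
1+2\re\sum_{k\ge1}(GF)^k=\re\big((1+GF)(1-GF)^{-1}\big)\ge0 .
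\]
Apply the positive functional $s$, and use \eqref{keyid} for each of the functions $(GF)^{k-1}G$, whose norms are at most $\|u\|^k$. For large $N$ and $k\ge2$ such a function vanishes at $0$ to an order greater than $\deg H$, so that the integral in \eqref{keyid} is zero. For $k=1$ the integral is $-\eps\int\om\tr(uD)$. Therefore
\[
0\le2d-2\eps\re\int\om\tr(uD)+o(\eps),
\]
where the error may depend on $u$. The integral involves a fixed finite set of coefficients of $D$. In the limit,
\[
2\re\int\om\tr(u\,z\Phi'\rho_\infty)\le d_\infty,
\]
where $z\Phi'\rho_\infty$ is regarded as a distribution on $\T$.

Since $u$ is arbitrary, $\om z\Phi'\rho_\infty$ is a matrix measure whose total variation in the trace norm is at most $d_\infty/2$. Since $\om$ is smooth and positive, $z\Phi'\rho_\infty$ is a measure too. By the F.~and M.~Riesz theorem it belongs to $\Hp^1$. So each $\Phi^{(t)}$ is a Blaschke--Potapov product, by Fact \ref{H1}, and
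\begin{equation}\label{energy}
\sum_tt\int\om\tr L_{\Phi^{(t)}}=\int\om\,\|\Phi'\rho_\infty\|_1\le\frac{d_\infty}2 .
\end{equation}

\emph{Step 3: the critical points.} Fix a matrix polynomial $P$. Apply \eqref{keybound} to $G=z^2P$ and divide by $\al=N\eps$, to obtain
\[
\int\overline{\beta_N}\tr(PD)+\frac1N\int\overline{(\Delta+z^N\om)}\tr(z^2PD)\to0 .
\]
The second integral involves a bounded number of the $D_n$, and for each of them either $n=O(1)$ or $n=N+O(1)$. In the latter case $D_n=o(N)$, by Proposition \ref{tail} and \eqref{inter}. So the second summand tends to $0$.

In the first summand we may pass to the limit, since $\|D_n\|\le2n$ and the coefficients of $\beta$ decay exponentially. Thus $\int\bar\beta\tr(Pz\Phi'\rho_\infty)=0$ for every $P$, which means that $\Phi'\rho_\infty/\beta$ is analytic. Each $\Phi^{(t)}$ is therefore admissible in Definition \ref{defE}, and \eqref{energy} gives
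\[
\frac{d_\infty}2\ge\sum_ttr_t\,E_m(\beta,\om)=E_m(\beta,\om).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Strict convexity was shown in Section \ref{corrugated}. Since $\al^2=o(\eps)$ and $C_r\le C_m$ for $r\le m$, Proposition \ref{lowerprop} gives
\[
\limsup_{N\to\infty}\frac{2-C_m(\Om_N)}\eps\le2E_m(\beta,\om).
\]
Suppose that the lower limit were less than $2E_m(\beta,\om)$. This number is positive, because $\int\tr L_F\ge r$ when $F(0)=0$. So there would be a positive $c_0<2E_m(\beta,\om)$ such that $C_m(\Om_N)>2-c_0\eps$ for infinitely many $N$. Matrices with distinct eigenvalues are dense among those with numerical range in the open set $\Om_N$. Hence for these $N$ we could choose $A$ satisfying \eqref{standing}, contrary to Proposition \ref{upperprop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\beta$ and $\om$ by Theorem \ref{gap}. By Theorem \ref{asym},
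\[
N^{9/4}\big(C_{m+1}(\Om_N)-C_m(\Om_N)\big)\to2\big(E_m(\beta,\om)-E_{m+1}(\beta,\om)\big)>0 .
\]
So $\Om=\Om_N$ has the required property for all large $N$. We saw in Section \ref{corrugated} that $\psi\to z$ in $C^2(\overline\D)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sim}]
Take $\Om$ from Theorem \ref{main} with $m=1$, and let $K=C_1(\Om)$. Statement (i) follows on applying the definition of $K$ to $tT$ and letting $t\uparrow1$. Choose a matrix $A$ with $W(A)\subseteq\Om$ and a holomorphic $G:\Om\to M_2$ with $\|G\|_\infty\le1$ and $\|G(A)\|>K$. If $S\psi^{-1}(A)S^{-1}$ is a contraction, then von Neumann's inequality for the matrix function $G\circ\psi$ gives $\|G(A)\|\le\|S\|\|S^{-1}\|$. This proves (ii).
\end{proof}

\section{Appendix on Blaschke--Potapov products}

We collect here the classical facts used above. The first is Potapov's factorization \cite{Potapov}, with its immediate consequences.

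\begin{fact}\label{factor}
A Blaschke--Potapov product of degree $n$ has the form
\[
F(z)=U\prod_{k=1}^n\Big(1-Q_k+\frac{z-z_k}{1-\bar z_kz}Q_k\Big),
\]
where $U$ is unitary, $z_k\in\D$ and the $Q_k$ are orthogonal projections of rank one. Consequently $L_F\ge0$ and
\[
\|F'(e^{i\theta})\|_1=\tr L_F(e^{i\theta})=\frac d{d\theta}\arg\det F(e^{i\theta})=\sum_k\frac{1-|z_k|^2}{|e^{i\theta}-z_k|^2}.
\]
Moreover, a locally uniform limit of Blaschke--Potapov products of a fixed size and of degree at most $n$ is again such a product.
\end{fact}

The last assertion follows by passing to a subsequence along which $U$, the $z_k$ and the $Q_k$ converge. A factor whose zero tends to $\T$ converges to a unitary constant.

\begin{fact}\label{pick}
If $G$ lies in the closed unit ball of $\Hp^\infty(\D,M_m)$ and $\lambda_1,\dots,\lambda_n\in\D$ are distinct, then some Blaschke--Potapov product of size $m$ agrees with $G$ at these points.
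\end{fact}

\begin{proof}
We recall the lurking isometry argument; see \cite{AMY}. The block Pick matrix of $G$ is positive semidefinite. Hence there are maps $u_i$ from $\C^m$ into a finite-dimensional Hilbert space $\mathcal L$ such that
\[
1-G(\lambda_j)^*G(\lambda_i)=(1-\bar\lambda_j\lambda_i)u_j^*u_i .
\]
The assignment $(\xi,\lambda_iu_i\xi)\mapsto(G(\lambda_i)\xi,u_i\xi)$ therefore extends to a unitary operator $[U_{ab}]$ on $\C^m\oplus\mathcal L$. The function $U_{11}+zU_{12}(1-zU_{22})^{-1}U_{21}$ is rational and inner, and it takes the required values.
\end{proof}

\begin{fact}\label{H1}
A square matrix-valued inner function whose derivative belongs to $\Hp^1$ is a Blaschke--Potapov product.
\end{fact}

\begin{proof}
Such a function $F$ is continuous on $\overline\D$ by \cite[Theorem 3.11]{Duren}, and so it is unitary at every point of $\T$. The formula $F(z)=(F(1/\bar z)^*)^{-1}$ then continues it to a meromorphic function on the Riemann sphere.
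\end{proof}

\end{document}
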